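\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\def\CC{\mathcal{C}}
\def\TS{\mathcal{S}}

\begin{document}
\title[The least likely product of random transpositions]{The least likely product of random transpositions has at most two cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shuffle $n\ge4$ cards by exchanging two independently chosen random cards,
$k\ge n-1$ times. We show that the least likely permutations are the $n$-cycles
when $k-n$ is even, and those of cycle type
$(\lfloor n/2\rfloor,\lceil n/2\rceil)$ when $k-n$ is odd. This answers a
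question of Diaconis and Isaacs. We also determine the permutations with the
fewest factorizations into $k$ transpositions. The proof writes the shuffle in
terms of exchange shuffles whose graphs are forests.
\end{abstract}

\section{Introduction}\label{intro}

Lay $n$ cards in a row, let each hand pick a card uniformly and independently,
and exchange the two cards picked. If both hands pick the same card, nothing
happens. Diaconis and Shahshahani \cite{DS} showed that about $\frac12n\log n$
such steps mix the deck. More generally, a step may do nothing with a given
{\em holding probability} $p$ and otherwise apply a uniformly chosen
transposition; the shuffle just described has $p=1/n$.

Diaconis and Isaacs asked which permutation is the least likely after $k$ steps
\cite{Dia}. Bernstein \cite{Ber} records the conjecture that it is an $n$-cycle.
She determined how the permutations are ordered by likelihood once $k$ is of
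order $n^2$, which is long after the deck has mixed. The least likely permutation
determines the separation distance from uniformity. White \cite{Whi} bounded this
distance for the lazy walk by means of a strong stationary time, and Francis and
Nestoridi \cite{FN} found its limit profile. We know of no earlier answer to the
question for general $k$.

An $n$-cycle cannot occur before step $n-1$, so the question concerns
$k\ge n-1$. Call a permutation a {\em balanced double cycle} if it has exactly two
cycles, of lengths $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. We prove that for
$n\ge4$ and $0<p<1$ every least likely permutation is an $n$-cycle or a balanced
double cycle. For $p=1/n$ the two take turns, according to the parity of $k$.
For example, with five cards and four steps, each $5$-cycle arises from $2000$
sequences of picks and each balanced double cycle from $1440$; with five steps the
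numbers are $50000$ and $64752$. For $p\ge1/2$ the $n$-cycles are always the least
likely. (This is the easiest case, and the one nearest to White's work.) For
$p=0$ we find the least likely permutations of the parity that can occur.

Goldstein and Moews \cite{GM} found the {\em most}
likely outcome of a different shuffle, the exchange shuffle
$(n\ a_n)\cdots(1\ a_1)$. They attach a directed graph to the sequence $(a_j)$
and read off the cycles of the product by sending a postman through the graph.
In Section~\ref{graph} we use this to describe exchange shuffles in which $a_j$ is
confined to a window ending at $j$, and then compare a cycle with two shorter ones
by path switching.
In Section~\ref{mix} we show that the generating function for products of
arbitrary transpositions is an integral over these restricted shuffles.
Section~\ref{coef} turns this into inequalities for each separate $k$, which reduce
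the problem to permutations with one or two cycles. In Section~\ref{two} we show
that a product of two cycles becomes less likely as their lengths approach each
other. The main theorems are stated and proved in Section~\ref{least}.

\section{The graph of a restricted exchange shuffle}\label{graph}

Permutations are multiplied from right to left. Fix real numbers
$v_1<\cdots<v_n$, which we call {\em heights}, and put
$I_j=\{i\le j: v_i>v_j-1\}$. A {\em restricted exchange shuffle} is a product
\begin{equation}\label{res}
\pi=(n\ a_n)\cdots(2\ a_2)(1\ a_1),\qquad a_j\in I_j .
\end{equation}
As in \cite{GM}, its graph has an edge labeled $j$ from $j$ to $a_j$. A postman
treats the labels as times of day and crosses an edge, in either direction,
whenever he stands at one of its ends at its time. If he begins a day at $i$, he
ends it at $\pi(i)$. Since $a_j\le j$, every component of the graph is a tree with
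a loop at its root, and the vertex sets of these trees are the cycles of $\pi$
\cite[Proposition 1]{GM}.

Call $\pi$ {\em admissible} if $v_{\pi(i)}>v_i-1$ for every $i$.

\begin{lemma}\label{adm}
The products (\ref{res}) are the admissible permutations, and each occurs once.
\end{lemma}
\begin{proof}
A postman starting at $i$ waits until time $i$, since no edge with a smaller label
touches $i$. He then moves to $a_i$, and any later move takes him from some $a_j$
up to $j$. So $\pi(i)\ge a_i$, and $\pi$ is admissible.

Conversely, let $\pi$ be admissible. In (\ref{res}) we are forced to take
$a_n=\pi(n)$, and this lies in $I_n$. The permutation $(n\ a_n)\pi$ fixes $n$. It
is admissible, because its only other new value is $a_n$, whose height exceeds
$v_i-1$ for all $i$. Now use induction on $n$.
\end{proof}

Let $\Lambda_v(\pi)$ be the number of $g\in S_n$ for which $g\pi g^{-1}$ is
admissible. Equivalently, it is the number of ways to refill the cycle notation of
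$\pi$ with $1,\ldots,n$ so as to obtain an admissible permutation. Up to a factor
depending only on the cycle type, it counts the forests above whose tree sizes are
the cycle lengths of $\pi$.

\begin{lemma}\label{split}
If the cycle type of $\pi$ is obtained from that of $\pi'$ by splitting a part
$a+b$ into parts $a$ and $b$, then $\Lambda_v(\pi)\ge\Lambda_v(\pi')$.
\end{lemma}
\noindent{\it Remark.} This is equivalent to the two-row case of the
Stanley--Stembridge conjecture \cite{SS}, a case due to Abreu and Nigro \cite{AN};
Hikita \cite{Hik} proved the full conjecture. We include a short path-switching
proof, in which two postmen follow one route $a$ days apart.

\begin{proof}
An {\em $r$-round} is a sequence $(x_i)_{i\in\mathbb Z}$ of heights, with period
$r$ and $r$ distinct values, such that $x_{i+1}>x_i-1$ for all $i$. The admissible
fillings of an $r$-cycle are the $r$-rounds. It is therefore enough to map the
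$(a+b)$-rounds injectively to pairs consisting of an $a$-round and a $b$-round
which together take the same values.

Say that rounds $x$ and $y$ {\em meet at $i$} if $x_{i+1}>y_i-1$ and
$y_{i+1}>x_i-1$. If $x_i>y_i$, the first inequality is automatic. Hence
\begin{equation}\label{apart}
\text{if $x_i>y_i$ and $x,y$ do not meet at $i$, then }\
y_{i+1}\le x_i-1<x_{i+1}.
\end{equation}

Let $z$ be an $(a+b)$-round, and put $z'_i=z_{i+a}$. The differences $z'_i-z_i$
are nonzero and sum to zero over a period. By (\ref{apart}), $z$ and $z'$ must
meet; let $j\ge0$ be the least index at which they do. Define $x$ of period $a$
and $y$ of period $b$ by
$$
x_i=z'_i\quad(j-a<i\le j),\qquad y_i=z_i\quad(j-b<i\le j).
$$
Together they take each value of $z$ once. We have $x_{j+1}=z_{j+1}$ and
$y_{j+1}=z'_{j+1}$. It follows that $x$ and $y$ are rounds and that they meet at
$j$.

We claim that they do not meet at any $i$ with $0\le i<j$. By symmetry, assume
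$z'_0>z_0$. Then (\ref{apart}) gives $z'_i>z_i$ for $0\le i\le j$, and
$z_{i+1}\le z'_i-1$ for $0\le i<j$. Downward induction shows that $x_i\ge z'_i$
and $y_i\le z_i$ for $0\le i\le j$: when these are not equalities by definition,
$$
x_i=x_{i+a}\ge z'_{i+a}>z_{i+a}=z'_i,\qquad
y_i=y_{i+b}\le z_{i+b}<z'_{i+b}=z_i .
$$
So $y_{i+1}\le z_{i+1}\le z'_i-1\le x_i-1$ for $0\le i<j$, which proves the claim.
Thus $(x,y)$ determines $j$, and then $z$.
\end{proof}

\section{From exchange shuffles to random transpositions}\label{mix}

Let the {\em multiplicity} $N_k(\pi)$ be the number of ordered $k$-tuples of
transpositions in $S_n$ with product $\pi$, and put
$$
H_\pi(t)=\sum_{k\ge0}N_k(\pi)\frac{t^k}{k!}.
$$
This is the coefficient of $\pi$ in $e^{tK}$, where $K$ is the sum of all
transpositions in the group algebra. It depends only on the cycle type, which we
sometimes write in place of $\pi$. For heights $v$, define
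$$
A(v)=\sum_{i<j}(1-|v_i-v_j|)_+-\sum_iv_i,\qquad\text{where } x_+=\max(x,0).
$$
This is a continuous relative of the statistics in Carlsson and Mellit's formula
for the nabla operator \cite{CM}, which suggested the form of the next identity.
The proof does not use their result.

\begin{proposition}\label{volume}
For $t>0$,
\begin{equation}\label{vol}
H_\pi(t)=t^n\int_{0<v_1<\cdots<v_n}\Lambda_v(\pi)\,e^{tA(v)}\,dv_1\cdots dv_n .
\end{equation}
\end{proposition}
\begin{proof}
Let $\chi$ be the indicator of the conjugacy class of $\pi$, divided by the size of
that class. Extend $\chi$ linearly to the group algebra, where it is invariant
under conjugation. Let $Y_i=\sum_{l>i}(i\ l)$ be the Jucys--Murphy elements. Each
$Y_i$ commutes with all permutations of $\{i+1,\ldots,n\}$. In particular the
$Y_i$ commute with one another, and their sum is $K$.

Fix $0\le j\le n$ and heights $0<v_1<\cdots<v_j$, and set $v_0=0$. Let $\Xi_j$ be
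the sum of the admissible permutations of $\{1,\ldots,j\}$. For $x\ge0$ let
$J(x)=\{1\le i\le j: x-1<v_i\le x\}$, and for $x\ge v_j$ define
\begin{align*}
A_j(x)&=\int_0^x\left[\binom{|J(y)|}{2}-n+\#\{1\le i\le j:v_i\le y\}\right]dy,\\
E_j(x)&=\exp\Bigl(t\sum_{i\le j}(v_i+1-x)_+Y_i+t\sum_{i>j}Y_i\Bigr),\\
\Phi_j(x)&=e^{tA_j(x)}\chi\bigl(E_j(x)\,\Xi_j\bigr).
\end{align*}
The function $\Phi_j$ is continuous and piecewise smooth. With $J=J(x)$,
$$
\Phi_j'(x)=te^{tA_j(x)}\chi\Bigl(E_j(x)
\Bigl[\binom{|J|}2-(n-j)-\sum_{i\in J}Y_i\Bigr]\Xi_j\Bigr).
$$
Since $J$ is a final segment of $\{1,\ldots,j\}$, the sum $\sum_{i\in J}Y_i$
consists of the transpositions within $J$ and the transpositions $(i\ l)$ with
$i\in J$, $l>j$.

Every element of $J$ has height greater than $v_j-1$. So left multiplication by a
transposition within $J$ preserves admissibility and fixes $\Xi_j$. These
transpositions therefore cancel the term $\binom{|J|}{2}$. Next, both $E_j(x)$ and
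$\Xi_j$ commute with permutations of $\{j+1,\ldots,n\}$, so
$\chi(E_j(x)(i\ l)\Xi_j)$ is the same for all $l>j$. Thus $\Phi_n'=0$, and for
$j<n$,
$$
\Phi_j'(x)=-t(n-j)e^{tA_j(x)}\chi\Bigl(E_j(x)
\Bigl[1+\sum_{i\in J}(i\ \,j+1)\Bigr]\Xi_j\Bigr).
$$

Now take $v_{j+1}=x$. The bracket is the sum of all allowed choices for the next
exchange in (\ref{res}), so by Lemma~\ref{adm} it turns $\Xi_j$ into $\Xi_{j+1}$.
Also $E_{j+1}(x)=E_j(x)$ and $A_{j+1}(x)=A_j(x)$. For $j<n$ we have
$\Phi_j(x)\to0$ as $x\to\infty$, and hence
$$
\Phi_j(v_j)=t(n-j)\int_{v_j}^\infty\Phi_{j+1}(v_{j+1})\,dv_{j+1}.
$$
Finally $\Phi_0(0)=\chi(e^{tK})=H_\pi(t)$, while
$\Phi_n(v_n)=\Phi_n(\infty)=e^{tA(v)}\chi(\Xi_n)$ and
$n!\,\chi(\Xi_n)=\Lambda_v(\pi)$. Iterating the last display gives (\ref{vol}).
\end{proof}

\section{Inequalities for a fixed number of steps}\label{coef}

The integrand in (\ref{vol}) is positive, but $A$ takes both signs, so we cannot
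compare Taylor coefficients directly. We use the following standard facts
\cite{DS,Mac}. The element $K$ acts on the irreducible representation $\lambda$ as
the scalar $c_\lambda=\sum_i\bigl(\binom{\lambda_i}2-(i-1)\lambda_i\bigr)$, and
$|c_\lambda|\le M$, where $M=\binom n2$. For any function $f$, the coefficient of
$\pi$ in $f(K)$ is
\begin{equation}\label{frob}
\frac1{n!}\sum_\lambda\chi_\lambda(1)\chi_\lambda(\pi)f(c_\lambda).
\end{equation}
Transposing $\lambda$ negates $c_\lambda$ and multiplies $\chi_\lambda$ by $\sgn$.

For $k\ge1$, let $U_{k,z}(\pi)$ be (\ref{frob}) with $f(c)=(c-z)_+^k$, and let
$V_{k,z}(\pi)$ be the coefficient of $\pi$ in $(z+K)^k$. Since
$(z+c)^k=(c+z)_+^k+(-1)^k(-c-z)_+^k$, we have
\begin{equation}\label{VU}
V_{k,z}(\pi)=U_{k,-z}(\pi)+(-1)^k\sgn(\pi)\,U_{k,z}(\pi).
\end{equation}
In particular,
\begin{equation}\label{NU}
N_k(\pi)=2U_{k,0}(\pi)\qquad\text{if }\sgn(\pi)=(-1)^k .
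\end{equation}

For $r\ge0$, let $\CC_r$ be the cone of functions on $t>0$ of the form
$t^r\int e^{ty}\mu(dy)$, where $\mu$ is a positive measure whose support is bounded
above and the integral converges for all $t>0$. Clearly
$\CC_i\CC_j\subseteq\CC_{i+j}$. The formula
\begin{equation}\label{gam}
t^{-j}e^{tc}=\int_{-\infty}^c e^{ty}\frac{(c-y)^{j-1}}{(j-1)!}\,dy\qquad(j\ge1)
\end{equation}
shows that $\CC_r\subseteq\CC_{r+1}$.

\begin{lemma}\label{transfer}
Let $k\ge1$, and let $f(t)=\sum_c\omega_ce^{tc}$ be a finite sum lying in
$\CC_{k+1}$. Then $\sum_c\omega_c(c-z)_+^k\ge0$ for every real $z$. The inequality
is strict if $f(t)-t^r\int e^{ty}\mu(dy)\in\CC_{k+1}$ for some $r\le k$ and some
$\mu$ as above with $\mu((z,\infty))>0$.
\end{lemma}
\begin{proof}
By (\ref{gam}), $t^{-k-1}f(t)$ is the Laplace transform of the continuous function
$\rho(y)=\sum_c\omega_c(c-y)_+^k/k!$. Uniqueness of Laplace transforms gives
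$\rho\ge0$. Under the second hypothesis it gives
$$
\rho(y)\ge\int_{c>y}\frac{(c-y)^{k-r}}{(k-r)!}\,\mu(dc)
$$
for almost every $y$, and the right side is bounded away from $0$ near $z$.
\end{proof}

\begin{proposition}\label{refine}
Let $n\ge3$ and $k\ge n-2$, and let the cycle type of $\pi$ be obtained from that
of $\pi'$ by repeatedly splitting parts. Then
$$
U_{k,z}(\pi)\ge U_{k,z}(\pi')\ge0\qquad\text{for all real $z$.}
$$
Suppose further that $k\ge n-1$, that $\pi'$ is an $n$-cycle, and that $\pi$ has a
cycle of length $a\le n/2$. Then the first inequality is strict for
$z<\binom a2+\binom{n-a}2-a$.
\end{proposition}
\begin{proof}
Adding $x$ to every height leaves $\Lambda_v$ unchanged and subtracts $nx$ from
$A$. Integrating out $v_1$ in (\ref{vol}) therefore gives
$$
H_\pi(t)=\frac{t^{n-1}}n\int_{0=v_1<\cdots<v_n}\Lambda_v(\pi)\,e^{tA(v)}\,
dv_2\cdots dv_n .
$$
By Lemma~\ref{split}, both $H_{\pi'}$ and $H_\pi-H_{\pi'}$ lie in $\CC_{n-1}$. Now
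apply (\ref{frob}) and Lemma~\ref{transfer}.

For strictness, put $n-a$ heights in $[0,\epsilon)$ and $a$ heights in
$(1+\epsilon,1+2\epsilon)$. No $n$-cycle is admissible, since it would have to step
down from the upper group to the lower. On the other hand $\Lambda_v(\pi)>0$.
These $v$ form a set of positive measure, on which $A(v)$ tends uniformly to
$\binom a2+\binom{n-a}2-a$ as $\epsilon\to0$. So the second part of
Lemma~\ref{transfer} applies with $r=n-1$.
\end{proof}

\section{A result on products of two cycles}\label{two}

The aim of this section is Proposition~\ref{balance}, which compares permutations
with exactly two cycles. This cannot be done one $v$ at a time, as the two groups
of heights in the last proof show. We work instead from an exact formula.

Throughout the section $s=t/2>0$, and we abbreviate
$$
\sh x=\sinh(sx),\qquad\ch x=\cosh(sx),\qquad F_r=\frac{(2\sh r)^{r-1}}{r!}.
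$$
For $0<u<n$ put $w=n-u$ and $q_\pm(u)=e^{\pm sw}\sh u/\sh n$, so that
$1-q_\pm(u)=e^{\mp su}\sh w/\sh n$. Let $X_\pm(u)$ be binomial with parameters $n$
and $q_\pm(u)$.

The first formula below is due to Jackson \cite{Jac}. The derivation is a matrix
version of the operator calculus of \cite{OP}.

\begin{lemma}\label{exact}
We have $H_{(n)}=F_n$. For positive integers with $a+b=n$,
\begin{equation}\label{Hab}
H_{(a,b)}=F_aF_b+F_n\bigl[1-\Pr(X_-(a)>a)-\Pr(X_+(a)\le a)\bigr].
\end{equation}
Moreover $\Pr(X_-(a)=a)=\Pr(X_+(a)=a)$.
\end{lemma}
\begin{proof}
Take $L\ge n$. For $\alpha\in\mathbb Z_{\ge0}^L$ with sum $n$, put
$$
\Theta(\alpha)=\det\Bigl[\frac1{(\alpha_i-i+j)!}\Bigr]_{i,j\le L}
\exp\Bigl(t\sum_i\Bigl(\binom{\alpha_i}2-(i-1)\alpha_i\Bigr)\Bigr),
$$
where $1/r!=0$ for $r<0$. This is an alternating function of the numbers
$\alpha_i-i$, and at a partition $\lambda$ it equals
$\chi_\lambda(1)e^{tc_\lambda}/n!$. Frobenius's character formula
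\cite[Chapter I, \S7]{Mac} and (\ref{frob}) show that $H_\pi$ is obtained from the
power sum of the cycle type of $\pi$, in $x_1,\ldots,x_L$, by replacing each
monomial $x^\alpha$ by $\Theta(\alpha)$.

Let $D_a$ be the $L\times L$ matrix with entries
$e^{t(\binom a2-(i-1)a)}/(a-i+j)!$. Then $D_0$ is unitriangular, and its inverse
has entries $(-1)^{j-i}/(j-i)!$. Put $\eta_a=D_aD_0^{-1}$. Multiplying the matrix
in $\Theta$ by $D_0^{-1}$, we see that $x_i^n$ is replaced by $\eta_n(i,i)$, and
that $x_i^ax_j^b$ with $i\ne j$ is replaced by
$\eta_a(i,i)\eta_b(j,j)-\eta_a(i,j)\eta_b(j,i)$. Hence
$$
H_{(n)}=\tr\eta_n,\qquad
H_{(a,b)}=\tr\eta_n+\tr\eta_a\tr\eta_b-\tr(\eta_a\eta_b).
$$
In these traces we may replace each $\eta_a$ by $D_0^{-1}D_a$. By the binomial
theorem, the $(i,j)$ entry of this matrix tends, as $L\to\infty$, to
$$
e^{t(\binom a2-(i-1)a)}\,\frac{(1-e^{-ta})^{a-i+j}}{(a-i+j)!}.
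$$
For every $L$ it is bounded by the same expression with $2$ in place of
$1-e^{-ta}$, so we may pass to the limit in the traces. A geometric series gives
$\tr\eta_a\to F_a$. In $\tr(\eta_a\eta_b)$, the terms with $a-i+j=l$ form a
geometric series of ratio $e^{-tn}$. Its sum is $F_n\Pr(X_-(a)=l)$ for $l\ge a$,
and $F_n\Pr(X_+(a)=l)$ for $l\le a$. The lemma follows.
\end{proof}

For the rest of the section, let $n=a+m+1$ with $1\le a<m$, and put
$$
d=m-a,\qquad Z=H_{(a,m+1)}-H_{(a+1,m)}.
$$
The variable $u$ ranges over $[a,a+1]$, and $w=n-u\ge u$. Define
\begin{align*}
\varphi&=(a+1)w-(m+1)u,\\
B&=a(d+1)\sh^2w-m(d-1)\sh^2u-am\sh^2(w-u),\\
R(u)&=B\,\sh^{a-2}u\,\sh^{m-2}w .
\end{align*}
As $u$ increases, $\varphi$ falls with slope $-(n+1)$ from $m+1$ to $-(a+1)$.

\begin{lemma}\label{Wlemma}
The function $W=2^{2-n}(a+1)!\,(m+1)!\,Z\sh n$ is given by
\begin{equation}\label{W}
\begin{split}
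W={}&\sh^{a-1}a\,\sh^m(m+1)\,\sh(d+1)+\sh^a(a+1)\,\sh^{m-1}m\,\sh(d-1)\\
&+s\int_a^{a+1}R(u)\sh\varphi\,du .
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
Put $P(u)=\sh^au\,\sh^mw$ and
$\Gamma(u)=F_n[\Pr(X_-(u)>a)+\Pr(X_+(u)\le a)]$. Apply Lemma~\ref{exact} to both
cycle types, using its last assertion for the type $(a+1,m)$. This gives
$$
Z=F_aF_{m+1}-F_{a+1}F_m+\Gamma(a+1)-\Gamma(a).
$$
The probability that a binomial variable with parameters $n,q$ exceeds $a$ has
$q$-derivative $n!\,q^a(1-q)^m/(a!\,m!)$. Also $q_\pm'=se^{\pm s(w-u)}/\sh n$.
Hence $\Gamma'=-2^nsP\sh\varphi/(a!\,m!\sh n)$, and
\begin{equation}\label{W1}
W=\frac{(a+1)P(a)\sh n}{\sh a}-\frac{(m+1)P(a+1)\sh n}{\sh m}
-4(a+1)(m+1)s\int_a^{a+1}P\sh\varphi\,du .
\end{equation}

Differentiating $P$ twice, we find
$$
d^2s^2P-P''=\frac{s^2P}{\sh^2u\sh^2w}
\bigl[2am\ch(w-u)\sh u\sh w-a(a-1)\sh^2w-m(m-1)\sh^2u\bigr].
$$
The bracket is $B$, because $2\ch(w-u)\sh u\sh w=\sh^2u+\sh^2w-\sh^2(w-u)$. So
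$d^2s^2P-P''=s^2R$. Since $(n+1)^2-d^2=4(a+1)(m+1)$, two integrations by parts give
$$
s\int_a^{a+1}R\sh\varphi\,du=-4(a+1)(m+1)s\int_a^{a+1}P\sh\varphi\,du
-\Bigl[\frac{P'}s\sh\varphi+(n+1)P\ch\varphi\Bigr]_a^{a+1}.
$$
At $u=a$ and at $u=a+1$, the expression in the last bracket equals, respectively,
$$
\frac{P(a)}{\sh a}\bigl((a+1)\sh n-\sh(d+1)\bigr),\qquad
\frac{P(a+1)}{\sh m}\bigl((m+1)\sh n+\sh(d-1)\bigr).
$$
Comparison with (\ref{W1}) proves (\ref{W}).
\end{proof}

The factor $\sh\varphi$ changes sign at $u_0=(a+1)n/(n+1)$. Put
$x_0=a+1-u_0=u_0/n$, and note that $u_0-x_0=a+d/(n+1)$. Folding the integral in
(\ref{W}) about $u_0$ turns it into
\begin{equation}\label{fold}
\int_a^{u_0-x_0}R(u)\sh\varphi\,du+
\int_0^{x_0}\bigl(R(u_0-x)-R(u_0+x)\bigr)\sh((n+1)x)\,dx .
\end{equation}
To show that both parts are positive in a strong enough sense, we need three
elementary inequalities. Let
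$$
\psi(u)=a(d+1)w^2-m(d-1)u^2-am(w-u)^2=aw^2+mu^2-(aw-mu)^2,
$$
and define
\begin{gather*}
\kappa_1=u^{a-2}w^{m-2}\psi,\qquad
\kappa_2=m(d-1)u^aw^{m-2}(w-u),\\
\kappa_3=am\,u^{a-1}w^{m-2}(w-u)^2 .
\end{gather*}

\begin{lemma}\label{weights}
Let $a\ge2$. Each $\kappa_i$ is nonnegative on $[a,a+1]$, and
$\kappa_i(u_0-x)\ge\kappa_i(u_0+x)$ for $0\le x\le x_0$.
\end{lemma}
\begin{proof}
Write $u=a+\varrho$. Then $aw-mu=a-(n-1)\varrho$ has absolute value at most
$m\le w$, so $\psi>0$. Thus all three functions are nonnegative.

The function $\psi$ is a concave quadratic in $u$ with its maximum at
$an/(n-1)<u_0$, so $\psi(u_0-x)\ge\psi(u_0+x)$. Put $w_0=n-u_0=(m+1)n/(n+1)$. The
logarithm of the ratio of the values of $u^{a-2}w^{m-2}$ at $u_0-x$ and $u_0+x$ is
$$
2(m-2)\artanh(x/w_0)-2(a-2)\artanh(x/u_0).
$$
We have $y\le\artanh y\le y/(1-y^2)$ for $0\le y<1$, and $x/u_0\le1/n$. So this
logarithm is at least $2x(n+1)/n$ times
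$$
\frac{m-2}{m+1}-\frac{a-2}{a+1}-\frac1{n^2-1}
=\frac{3d}{(a+1)(m+1)}-\frac1{n^2-1}>0 .
$$
This settles $\kappa_1$.

If $d=1$ then $\kappa_2=0$. Otherwise, since $m=w-1+\varrho$,
$$
-w\,(\log\kappa_2)'=\frac{\varrho n}u+\frac{2u}{w-u}-1 .
$$
For $u\ge u_0-x_0$ we have $\varrho\ge d/(n+1)$, so
$\varrho n\ge d-2\varrho=w-u-1$. The right side is then at least
$\frac{w-u}u+\frac{2u}{w-u}-1-\frac1u\ge2\sqrt2-\frac32>0$. Finally,
$$
-(\log\kappa_3)'=\frac{m-2}w+\frac4{w-u}-\frac{a-1}u\ge\frac{m+2}w-1>0 .
$$
So $\kappa_2$ and $\kappa_3$ are nonincreasing on $[u_0-x_0,u_0+x_0]$.
\end{proof}

\begin{proposition}\label{balance}
Let $n=a+m+1$ with $1\le a<m$. If $k\ge n-2$ and $k-n$ is even, then
$$
N_k(a,m+1)>N_k(a+1,m).
$$
\end{proposition}
\begin{proof}
Let $\TS_r$ be the cone generated by the functions $s^j\int\ch y\,\nu(dy)$, where
$0\le j\le r$ and $\nu$ is a finite positive measure of compact support. Its
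members have nonnegative Taylor coefficients, and we have $\TS_r\subseteq\CC_r$ and
$\TS_i\TS_j\subseteq\TS_{i+j}$. For $x\ge0$, we have $\sh x\in\TS_1$. Put
$$
g(x)=\frac{\sh x}{sx}=\int_0^1\ch(\theta x)\,d\theta,\qquad
G(x)=g(x)^2=2\int_0^1(1-\theta)\ch(2\theta x)\,d\theta .
$$
With primes denoting derivatives in $x\ge0$, these formulas show that
$g,G\in\TS_0$, that $g',G',G''\in\TS_2$, and that $G'''\in\TS_4$.

Let $W_1$ be the first term on the right of (\ref{W}). We claim that
\begin{equation}\label{claim}
W-W_1\in\TS_{n+1}\ \text{ if $a=1$},\qquad W-W_1\in\TS_{n+3}\ \text{ if $a\ge2$}.
\end{equation}
The proposition will follow from this claim and a closer look at $k=n$.

\smallskip
\noindent{\it Proof of (\ref{claim}).}
The second term of (\ref{W}) is in $\TS_{n-1}$. By (\ref{fold}), it is enough to
show that $R(u)$ and $R(u_0-x)-R(u_0+x)$ lie in $\TS_{n-1}$ if $a=1$, and in
$\TS_{n+1}$ if $a\ge2$.

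If $a=1$, then $R=mf(u)\sh^{m-2}w$, where $f(u)=\sh(2w-u)-(m-2)\sh u$. We have
$-f'(u)=3s\ch(2w-u)+(m-2)s\ch u\in\TS_1$, and
$$
f(2)=\sh2+(m-1)s\int_0^2\bigl(\ch((m-1)y)-\ch y\bigr)\,dy\in\TS_3 .
$$
So $f(u)$ and $f(u)-f(u')$ lie in $\TS_3$ for $u\le u'$. Likewise $\sh w$ and
$\sh w-\sh(n-u')$ lie in $\TS_1$. As $m+1=n-1$, this is what we need.

Now let $a\ge2$. Writing $\sh^2x=s^2x^2G(x)$ in $B$, we obtain
$$
R=s^{n-3}(\kappa_1T_1+\kappa_2T_2+\kappa_3T_3),
$$
where, with $T=g(u)^{a-2}g(w)^{m-2}$,
$$
T_1=T\,G(w),\qquad T_2=T\,\frac{G(w)-G(u)}{w-u},\qquad
T_3=T\,\frac{G(w)-G(w-u)}u .
$$
Call a family $f(u)$ {\em $r$-decreasing} if $f(u)\in\TS_r$ and
$f(u)-f(u')\in\TS_{r+2}$ whenever $u\le u'$. The product of an $i$-decreasing and
a $j$-decreasing family is $(i+j)$-decreasing. Both $w$ and $w-u\ge0$ decrease as
$u$ increases. Hence $g(w)$ is $0$-decreasing, and so is
$$
g(u)g(w)=\int_0^1g\Bigl(\sqrt{\theta n^2+(1-\theta)(w-u)^2}\,\Bigr)\,d\theta .
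$$
Therefore $T=(g(u)g(w))^{a-2}g(w)^d$ and $T_1$ are $0$-decreasing. The two
quotients in $T_2$ and $T_3$ are
$$
\int_0^{1/2}\Bigl[G'\bigl(\tfrac n2+\theta(w-u)\bigr)
+G'\bigl(\tfrac n2-\theta(w-u)\bigr)\Bigr]d\theta,\qquad
\int_0^1G'(w-\theta u)\,d\theta .
$$
They are $2$-decreasing, the first because $G'''\in\TS_4$ and the second because
$G''\in\TS_2$. So $T_2$ and $T_3$ are $2$-decreasing. In particular
$R\in\TS_{n-1}$. Using superscripts $\mp$ for values at $u_0\mp x$, we have
\begin{equation}\label{diff}
R^--R^+=s^{n-3}\sum_i\bigl[(\kappa_i^--\kappa_i^+)T_i^-
+\kappa_i^+(T_i^--T_i^+)\bigr],
\end{equation}
which lies in $\TS_{n+1}$ by Lemma~\ref{weights}. This proves (\ref{claim}).

\smallskip
\noindent{\it Large $k$.}
Let $k\ge n+2$, or let $a=1$ and $k\ge n$. Since
$1/\sh n=2\sum_{j\ge0}e^{-(2j+1)ns}\in\CC_0$, (\ref{claim}) gives
$(W-W_1)/\sh n\in\CC_{k+1}$. The function $W_1/\sh n$ lies in $\CC_{n-1}$. Its
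measure charges $(0,\infty)$, because the function grows like
$e^{s(a(a-3)+m(m+1))}$ and $a(a-3)+m(m+1)>0$. Now $Z$ is a positive multiple of
$W/\sh n$, so Lemma~\ref{transfer} with $z=0$ and (\ref{NU}) give the result.

\smallskip
\noindent{\it Small $k$.}
Write $W=b_0s^{n-1}+b_1s^{n+1}+\cdots$. Then
$$
\frac{W}{\sh n}=\frac1n\Bigl(b_0s^{n-2}+\bigl(b_1-\tfrac{n^2}6b_0\bigr)s^n
+\cdots\Bigr).
$$
The term $W_1$ makes $b_0$ positive, which settles $k=n-2$. It remains to show
that $b_1>n^2b_0/6$ when $a\ge2$.

Suppose first that $m\ge4$. The functions $T_2$, $T_3$ and $T_1^--T_1^+$ are
$O(s^2)$, so they contribute nothing to $b_0$ and a nonnegative amount to $b_1$. By
(\ref{W}), (\ref{fold}) and (\ref{diff}), the rest of $W$ is a positive
combination, by sums and integrals, of products
$$
s^{n-1}\prod_ig(y_i)=s^{n-1}\Bigl(1+\frac{s^2}6\sum_iy_i^2+\cdots\Bigr).
$$
It is enough to check that $\sum y_i^2>n^2$ in each product. Those coming from
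$W_1$ and from $T_1(u)$ with $u\le u_0$ have $m$ factors with $y_i\ge w_0$. Since
$n\le2m$, we have $w_0>n/2$, so $mw_0^2>n^2$. The second term of (\ref{W}) is zero
unless $d\ge2$. In that case $n\le2m-1$, and
$\sum y_i^2\ge(m-1)m^2+18>(2m-1)^2$.

The only case left is $a=2$, $m=3$, $k=n=6$. Here (\ref{frob}) and the character
table of $S_6$ give
$N_6(2,4)-N_6(3,3)=(9\cdot5^6-25\cdot3^6)/360=340$.
\end{proof}

\section{The least likely permutation, for all $k$}\label{least}

We begin with the walk that never holds. After $k$ steps it can reach only
permutations of sign $(-1)^k$.

\begin{theorem}\label{nohold}
Let $n\ge4$ and $k\ge n-2$. Among the permutations in $S_n$ of sign $(-1)^k$,
those with the fewest factorizations into $k$ transpositions are exactly the
$n$-cycles if $k-n$ is odd, and exactly the balanced double cycles if $k-n$ is
even.
\end{theorem}
\begin{proof}
Let $\pi$ have sign $(-1)^k$, and let $a$ be the length of its shortest cycle.

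If $k-n$ is odd, $\pi$ has an odd number of cycles. If it is not an $n$-cycle, then
$a\le n/3$ and $n-a\ge3$, so $\binom a2+\binom{n-a}2-a>0$.
Proposition~\ref{refine} with $z=0$ and (\ref{NU}) give $N_k(\pi)>N_k(n)$.

If $k-n$ is even, $\pi$ has an even number of cycles, and the same two results give
$N_k(\pi)\ge N_k(a,n-a)$. If $\pi$ is not a balanced double cycle, then
$a<\lfloor n/2\rfloor$. Repeated use of Proposition~\ref{balance} gives
$N_k(a,n-a)>N_k(\lfloor n/2\rfloor,\lceil n/2\rceil)$.
\end{proof}

\begin{theorem}\label{main}
Let $n\ge4$, $k\ge n-1$ and $0<p<1$. After $k$ steps of the random transposition
walk with holding probability $p$, every least likely permutation is an $n$-cycle
or a balanced double cycle. Moreover, the least likely permutations are
\begin{enumerate}
\item exactly the $n$-cycles, if $k-n$ is even or $p\ge1/2$;
\item exactly the balanced double cycles, if $k-n$ is odd and $p\le1/n$.
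\end{enumerate}
\end{theorem}
\begin{proof}
Put $z=pM/(1-p)>0$. The probability of $\pi$ is $((1-p)/M)^k$ times
$$
V_{k,z}(\pi)=\sum_j\binom kj z^{k-j}N_j(\pi).
$$
Let $\gamma$ be an $n$-cycle and $\beta$ a balanced double cycle. Recall that
$N_j(\gamma)=0$ for $j<n-1$ and $N_j(\beta)=0$ for $j<n-2$. Applying
Theorem~\ref{nohold} term by term, we see that any permutation of another cycle
type is strictly more likely than whichever of $\gamma$ and $\beta$ has its sign.
This proves the first assertion, and it remains to compare $\beta$ with $\gamma$.

By (\ref{VU}),
$$
V_{k,z}(\beta)-V_{k,z}(\gamma)=\bigl[U_{k,-z}(\beta)-U_{k,-z}(\gamma)\bigr]
+(-1)^{k-n}\bigl[U_{k,z}(\beta)+U_{k,z}(\gamma)\bigr].
$$
For $a=\lfloor n/2\rfloor$ we have $\binom a2+\binom{n-a}2-a\ge0>-z$. So by
Proposition~\ref{refine}, the first bracket is positive and the second is
nonnegative. If $p\ge1/2$, then $z\ge M$ and the second bracket vanishes. This
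proves (1).

For (2), the exponential generating function of $V_{k,z}(\pi)$ is $e^{zt}H_\pi$.
Separating the terms by the parity of $k-n$, we have
$e^{zt}(H_\gamma-H_\beta)=O_z-E_z$, where
$$
O_z=\cosh(zt)H_\gamma-\sinh(zt)H_\beta,\qquad
E_z=\cosh(zt)H_\beta-\sinh(zt)H_\gamma .
$$
By (1), and by inspection for $k\le n-2$, the series $E_z$ has nonnegative
coefficients. We must show that for $z\le n/2$, the coefficient of $t^k$ in $O_z$
is positive whenever $k\ge n-1$ and $k-n$ is odd.

Lemma~\ref{exact} gives $H_\gamma'=M\coth(nt/2)H_\gamma$. On the other hand,
removing the last transposition from a factorization of $\gamma$ gives
$H_\gamma'=\frac n2\sum_{a=1}^{n-1}H_{(a,n-a)}$. Therefore
$$
O_{n/2}=\frac{\sinh(nt/2)}M\,(H_\gamma'-MH_\beta)
=\frac{\sinh(nt/2)}{n-1}\sum_{a=1}^{n-1}\bigl(H_{(a,n-a)}-H_\beta\bigr).
$$
Since $n\ge4$, the type $(1,n-1)$ is not balanced, and Proposition~\ref{balance}
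shows that the required coefficients are positive. This is the case $p=1/n$. For
$p<1/n$, put $y=n/2-z>0$ and use
$O_z=\cosh(yt)\,O_{n/2}+\sinh(yt)\,E_{n/2}$.
\end{proof}

When $1/n<p<1/2$ and $k-n$ is odd, the theorem leaves two candidates, whose
probabilities are given by Lemma~\ref{exact}. We have not found a closed
description of which is the smaller.

The separation distance after $k$ steps is $1-n!\min_\pi\Pr(\pi)$. Expanding $F_n$
by the binomial theorem gives it exactly.

\begin{corollary}
In case (1) of Theorem~\ref{main}, the separation distance after $k$ steps is
$$
\sum_{j=1}^{n-1}(-1)^{j-1}\binom{n-1}j\Bigl(1-\frac{2(1-p)j}{n-1}\Bigr)^k .
$$
\end{corollary}

\section*{Frequently used notations}

\begin{tabular}{ll}
Notation & Definition\\[6pt]
$N_k(\pi)$ & the number of factorizations of $\pi$ into $k$ transpositions\\
$H_\pi(t)$ & $\sum_kN_k(\pi)t^k/k!$\\
$K$, $M$ & the sum of all transpositions, and their number\\
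$\Lambda_v(\pi)$ & the number of $g$ with $g\pi g^{-1}$ admissible for the heights $v$\\
$A(v)$ & $\sum_{i<j}(1-|v_i-v_j|)_+-\sum_iv_i$\\
$U_{k,z}(\pi)$ & the coefficient of $\pi$ in $(K-z)_+^k$\\
$V_{k,z}(\pi)$ & the coefficient of $\pi$ in $(z+K)^k$\\
$\CC_r$ & $t^r$ times Laplace transforms of positive measures\\
$\TS_r$ & positive mixtures of $s^j\cosh(sy)$ with $j\le r$\\
$\sh x$, $\ch x$ & $\sinh(sx)$, $\cosh(sx)$, where $s=t/2$
\end{tabular}

\begin{thebibliography}{99}

\bibitem{AN} A. Abreu and A. Nigro, {\em Splitting the cohomology of Hessenberg
varieties and $e$-positivity of chromatic symmetric functions}, preprint, 2023.

\bibitem{Ber} M. Bernstein, {\em Likelihood orders for the $p$-cycle walks on the
symmetric group}, Electron. J. Combin. 25 (2018); see also the earlier preprint
{\em Likelihood orders for some random walks on the symmetric group}.

\bibitem{CM} E. Carlsson and A. Mellit, {\em A combinatorial formula for the nabla
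operator}, preprint, 2020.

\bibitem{Dia} P. Diaconis, {\em When least is best}, American Mathematical Society
meeting abstract 1078-20-33, 2011.

\bibitem{DS} P. Diaconis and M. Shahshahani, {\em Generating a random permutation
with random transpositions}, Z. Wahrsch. Verw. Gebiete 57 (1981), 159--179.

\bibitem{FN} P. E. Francis and E. Nestoridi, {\em Limit profiles for separation
distance}, arXiv:2605.19084, 2026.

\bibitem{GM} D. Goldstein and D. Moews, {\em The identity is the most likely
exchange shuffle for large $n$}, Aequationes Math. 65 (2003), 3--30.

\bibitem{Hik} T. Hikita, {\em A proof of the Stanley--Stembridge conjecture},
preprint, 2024.

\bibitem{Jac} D. M. Jackson, {\em Some combinatorial problems associated with
products of conjugacy classes of the symmetric group}, J. Combin. Theory Ser. A 49
(1988), 363--369.

\bibitem{Mac} I. G. Macdonald, {\em Symmetric Functions and Hall Polynomials},
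2nd ed., Oxford University Press, 1995.

\bibitem{OP} A. Okounkov and R. Pandharipande, {\em Gromov--Witten theory, Hurwitz
theory, and completed cycles}, Ann. of Math. 163 (2006), 517--560.

\bibitem{SS} R. P. Stanley and J. R. Stembridge, {\em On immanants of Jacobi--Trudi
matrices and permutations with restricted position}, J. Combin. Theory Ser. A 62
(1993), 261--279.

\bibitem{Whi} G. White, {\em A strong stationary time for random transpositions},
preprint, 2019.

\end{thebibliography}

\end{document}
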